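\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{On the singular loci of immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a partition of $n\geq2$, and let $b$ be the number of its boxes outside the first column. The singular locus of the associated immanant has codimension $4$ for the determinant and $2n$ for the permanent. Boralevi, Carlini, Micha{\l}ek and Ventura have asked what happens for the other immanants. We determine the codimension for every $\lambda$ up to an absolute constant factor: over the complex numbers, it has the order of $\min\bigl((b+2)^2,n\bigr)$.
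\end{abstract}

\section{Introduction}

\subsection{Notation}

All matrices are complex. We write $A(y,x)$ for the entry of $A$ in row $y$ and column $x$, and $A[S',S]$ for the submatrix with rows in $S'$ and columns in $S$. The coefficient of $t^e$ in a polynomial $p$ is $[t^e]\,p$. The constants implied by $O(\cdot)$ are absolute.

To $A\in\Mat_w(\C)$ we attach the element
$$\Omega(A):=\sum_{\sigma\in\Sym_w}\Bigl(\prod_{j=1}^w A(\sigma(j),j)\Bigr)\,\sigma$$
of the group algebra $\C[\Sym_w]$. Characters are extended linearly to this algebra, and $*$ is its antilinear involution such that $\sigma^*=\sigma^{-1}$. Thus $\Omega(A)^*=\Omega(A^*)$.

A partition $\lambda$ of $n\geq2$ has $\ell(\lambda)$ parts and irreducible character $\chi_\lambda$. We put $b(\lambda):=n-\ell(\lambda)$. The \textbf{immanant} of $\lambda$ is
$$\Imm_\lambda: M\in\Mat_n(\C)\longmapsto\chi_\lambda\bigl(\Omega(M)\bigr).$$
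Its \textbf{singular locus} $\Sigma_\lambda$ is the set of matrices at which all its partial derivatives vanish, and $c(\lambda)$ is the codimension of $\Sigma_\lambda$ in $\Mat_n(\C)$.

\subsection{The problem}

The determinant is singular exactly at the matrices of rank at most $n-2$, so that $c(1^n)=4$. The permanent is much harder. Von zur Gathen \cite{vzG} obtained the lower bound $5$ for $n\geq3$. Boralevi, Carlini, Micha{\l}ek and Ventura \cite{BCMV} raised it to $6$ for $n\geq6$, and the exact value was found recently.

\begin{theo}[Xie \cite{Xie}]
For the permanent of order $n\geq2$, the singular locus has codimension $2n$.
\end{theo}

The introduction of \cite{BCMV} poses the same problem for arbitrary immanants, and asks how the answer varies with $\lambda$. We know of no earlier lower bound for a general immanant that is unbounded. There are two easy upper bounds.

\begin{lemma}\label{upper}
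One has $c(\lambda)\leq\min\bigl((b(\lambda)+2)^2,\,2n\bigr)$.
\end{lemma}

\begin{proof}
Each partial derivative of $\Imm_\lambda$ at $M$ is the immanant of a matrix obtained by replacing one column of $M$. Hence $\Sigma_\lambda$ contains the matrices whose first two columns vanish, which gives the bound $2n$. This suffices if $\ell(\lambda)=1$.

By Schur--Weyl duality, $\sum_\sigma\chi_\lambda(\sigma)\sigma$ annihilates $E^{\otimes n}$ whenever $\dim E<\ell(\lambda)$. So $\Imm_\lambda$ vanishes on the matrices of rank less than $\ell(\lambda)$. If $\ell(\lambda)\geq2$, it follows that $\Sigma_\lambda$ contains the matrices of rank at most $\ell(\lambda)-2$. These have codimension $(b(\lambda)+2)^2$.
\end{proof}

\subsection{The key tool: pairs of equal columns}

Our key tool is related to de Seguins Pazzis's work \cite{dSP} on the linear preservers of Schur functionals. He probes such a functional with linear spaces of matrices, and in particular with those in which two columns are tied together. The functional vanishes on such a space exactly when its coefficients satisfy an alternation rule under a transposition. For the permanent, an argument on three indices shows that no such rule can hold.

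We shall tie many pairs of columns at once. A \textbf{matching} $\calM$ is a set of disjoint transpositions. Put
$$P_\calM:=\prod_{s\in\calM}(1+s)=\Omega(J_\calM),$$
where $J_\calM$ has an all-ones $2\times2$ block for each $s\in\calM$, and agrees with the identity elsewhere. Part (a) of the next lemma counts the pairs that a character can tolerate. Part (b) resembles the argument on three indices.

\begin{lemma}\label{pairs}
\begin{enumerate}[(a)]
\item Let $\mu$ be a partition of $w$, and $\calM$ be a matching in $\Sym_w$ with $r$ elements. The irreducible representation of type $\mu$ has a nonzero vector fixed by $\calM$ if and only if $\ell(\mu)\leq w-r$.
\item Let $s,t$ be transpositions whose supports share exactly one point. In any representation, $1+s$ is injective on the vectors fixed by $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Young's rule, the vector in (a) exists if and only if $\mu$ dominates $(2^r,1^{w-2r})$. This means that $(w-r,r)$ dominates the conjugate of $\mu$. For (b), if $te=e$ and $se=-e$, then $sts=tst$ gives $e=-e$.
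\end{proof}

\subsection{Main results, and structure of the article}

We prove that Lemma \ref{upper} is always sharp up to a constant factor.

\begin{theo}\label{main}
There is an absolute constant $\varepsilon>0$ such that, for every $n\geq2$ and every partition $\lambda$ of $n$,
$$\varepsilon\,\min\bigl((b(\lambda)+2)^2,\,n\bigr)\leq c(\lambda)\leq\min\bigl((b(\lambda)+2)^2,\,2n\bigr).$$
\end{theo}

\begin{cor}
A family of immanants has singular loci of bounded codimension if and only if $b(\lambda)$ is bounded on it. If $b(\lambda)\geq\sqrt n$, then $\varepsilon n\leq c(\lambda)\leq2n$.
\end{cor}

The first statement parallels Curticapean's complexity dichotomy \cite{Curt}, which is governed by the same parameter $b(\lambda)$. The use of gadgets to simulate a computation inside a permanent or an immanant goes back to Valiant \cite{Val}, and is central in \cite{Curt}. Here we need gadgets whose total size is optimal up to a constant factor. We do not determine the exact value of $c(\lambda)$, and we make no attempt to optimize $\varepsilon$.

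Section \ref{testsection} reduces lower bounds on $c(\lambda)$ to the construction of certain families of matrices. Section \ref{quotientsection} shows how to compute products in a group algebra by means of $\Imm_\lambda$. In Section \ref{linearsection} we obtain a bound that is linear in $b(\lambda)$. In Section \ref{columnsection} we obtain a quadratic one when the first column is long. The two are combined in Section \ref{finalsection}.

\section{Testing the singular locus on linear subspaces}\label{testsection}

\subsection{A criterion}

\begin{Def}
Let $c_1,\dots,c_m$ be non-negative integers. A \textbf{test family} of type $(c_1,\dots,c_m)$ is a polynomial map $(p,\xi)\mapsto M(p,\xi)\in\Mat_n(\C)$, where $p=(p_1,\dots,p_m)\in\prod_i\C^{c_i+1}$ and $\xi$ ranges over a vector space, such that:
\begin{enumerate}[(i)]
\item There are $m$ distinct columns of $M(p,0)$, the $i$-th of which is an injective linear function of $p_i$ alone. The other columns of $M(p,0)$ are nonzero and independent of $p$.
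\item If all the $p_i$ are nonzero, then $\xi\mapsto\Imm_\lambda M(p,\xi)$ is a nonzero linear form.
\end{enumerate}
\end{Def}

\begin{prop}\label{criterion}
Assume that $c(\lambda)<n$. Then there is a list of positive integers with sum $c(\lambda)$ that is not the type of any test family, even after zeros are appended to it.
\end{prop}

\begin{proof}
Let $Y$ be an irreducible component of $\Sigma_\lambda$ of codimension $c(\lambda)$. Scaling a column preserves $\Sigma_\lambda$, and hence $Y$. No column vanishes identically on $Y$, since $c(\lambda)<n$. So $Y$ defines a subvariety of codimension $c(\lambda)$ in $(\mathbb P^{n-1})^n$.

The class of this subvariety is a nonzero polynomial in the hyperplane classes $H_1,\dots,H_n$. Choose a monomial $\prod_jH_j^{c_j}$ that occurs in it. Its coefficient is the intersection number with $\prod_j\mathbb P(V_j)$, for arbitrary subspaces $V_j\subset\C^n$ of dimension $c_j+1$. Hence, for all such subspaces, $\Sigma_\lambda$ contains a matrix whose $j$-th column lies in $V_j\setminus\{0\}$ for every $j$. The same holds for every rearrangement of $(c_j)$, because $\Imm_\lambda$ is invariant under conjugation by permutation matrices.

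Take the list of the positive $c_j$. Given a test family of that type, possibly with zeros appended, we obtain from (i) a point $p$ with all $p_i\neq0$ and $M(p,0)\in\Sigma_\lambda$. By the chain rule, the differential of $\xi\mapsto\Imm_\lambda M(p,\xi)$ vanishes at $0$. This contradicts (ii).
\end{proof}

\subsection{A network that adds exponents}

Condition (ii) will come from the fact that a product of nonzero polynomials is nonzero. Multiplying polynomials amounts to adding exponents, and we do this with a standard adder circuit.

A \textbf{network} is a finite bipartite graph of maximum degree at most $5$, together with a non-empty finite set $X_v$ for each vertex $v$ and a function $W_{vv'}:X_v\times X_{v'}\to\C$ for each edge $vv'$. Its \textbf{size} is $\sum_v|X_v|$. A \textbf{state} is an element $x$ of $\prod_vX_v$, and its weight $W(x)$ is the product of the $W_{vv'}(x_v,x_{v'})$.

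\begin{lemma}\label{adder}
Let $B\geq2$. Let $d_1,\dots,d_m$ be positive integers with sum $d$, having $\delta$ digits altogether in base $B$. There is a network without isolated vertices, with $O(\delta)$ vertices and size $O(B\delta+d)$, that has the following property.

It has distinct vertices $1,\dots,m,o$ of degree at most $2$, with $X_i=\{0,\dots,d_i\}$ and $X_o=\{0,\dots,d\}$. The total weight of the states with prescribed $x_1,\dots,x_m,x_o$ is $1$ if $x_o=x_1+\dots+x_m$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
We first write a system of linear equations in bounded non-negative integer unknowns.

An unknown $y\leq N$, with $N\geq B$, is split by the equation $y=r+By'$, where $r<B$ and $y'\leq N/B$. Doing this repeatedly to $x_1,\dots,x_m$ produces $\delta$ digits, each with its position.

Next, we run through the positions in increasing order. As long as the current position holds at least two digits, we take three of them, or two if only two are left. We write their sum as $r+Br'$, with $r<B$ and $r'\leq\min(2,B-1)$. We replace them with $r$ at this position and $r'$ at the next. An operation on three digits lowers the number of digits, and there is at most one operation on two digits per position. A position with $s$ digits sends $\lfloor s/2\rfloor$ digits to the next. So the process stops after $O(\delta)$ operations, leaving one digit $r_j$ at each position $j\leq J$, where $J=O(\delta)$.

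Finally, we impose $y_J=r_J$ and $y_j=r_j+By_{j+1}$ for $j<J$, with $y_j\leq d/B^j$. We put $x_o:=y_0$. For given $x_1,\dots,x_m$ the system has a unique solution, and in it $x_o=\sum_ix_i$. Each unknown occurs in one or two equations, and each equation involves at most five unknowns.

Take one vertex for each unknown, whose set is the range of that unknown. For each equation $\sum_ya_yy=0$, take a vertex with set $\Z/R\Z$, where $R-1$ is the maximum of $|\sum_ya_yy|$ on the ranges. Join it to each of its unknowns with weight $(\theta,y)\mapsto\exp(2i\pi\theta a_yy/R)$, and divide one of these weights by $R$. Summing over $\theta$ gives the indicator function of the equation.

For the additions we have $R=O(B)$. For the other equations $R=O(B+N)$, where $N$ is the largest bound involved. These bounds decrease geometrically along each chain of equations, which gives the claimed size.
\end{proof}

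\section{Products in the group algebra}\label{quotientsection}

\subsection{Cyclic block matrices}

We recall the theory of cores and quotients; see \cite[Section 2.7]{JK}. Call the integers $\lambda_i-i$, for $i\geq1$, the \emph{beads} of $\lambda$, and call the other integers its \emph{gaps}. The boxes of $\lambda$ correspond to the pairs formed by a gap and a larger bead. The hook length is their difference, and the gap determines the column.

Fix $q\geq2$. The residue classes modulo $q$ are the bead configurations of $q$ partitions $\lambda^{(0)},\dots,\lambda^{(q-1)}$. Let $e_j$ be the number of hook lengths divisible by $q$ in the $j$-th column of $\lambda$. The nonzero $e_j$ are then the column lengths of the partitions $\lambda^{(t)}$. Put
$$w:=\sum_je_j,\qquad h:=w-\max_je_j.$$
The $q$-core of $\lambda$ has size $n-qw$.

Let $\psi$ be the character of $\Sym_w$ induced from the outer product of the $\chi_{\lambda^{(t)}}$, and let $\pi$ be a unitary representation that affords it. The Littlewood--Richardson rule gives:
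\begin{equation}\label{constituents}
\text{the least length of an irreducible constituent of $\psi$ is $w-h$.}
\end{equation}
We also need Littlewood's formula. There is a constant $\kappa\neq0$ such that $\chi_\lambda(\sigma)=\kappa\,\psi(\tau)$ whenever $\tau\in\Sym_w$ has cycle lengths $\rho_1,\rho_2,\dots$ and $\sigma$ consists of cycles of lengths $q\rho_1,q\rho_2,\dots$ and of $n-qw$ fixed points.

Given $A_1,\dots,A_q\in\Mat_w(\C)$, form the following $n\times n$ matrix $M$. On $qw$ indices, labelled by $\Z/q\Z\times\{1,\dots,w\}$, its entry in row $(t,y)$ and column $(t-1,x)$ is $A_t(y,x)$, and its other entries vanish. On the remaining indices it is the identity.

A permutation that contributes to $\Imm_\lambda M$ maps $(t-1,x)$ to $(t,\sigma_t(x))$, for some $\sigma_1,\dots,\sigma_q\in\Sym_w$. On these indices its cycle lengths are $q$ times those of $\sigma_q\cdots\sigma_1$. Therefore
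\begin{equation}\label{product}
\Imm_\lambda M=\kappa\,\psi\bigl(\Omega(A_q)\cdots\Omega(A_1)\bigr).
\end{equation}
We refer to $1,\dots,w$ as the \textbf{wires}. When fewer than $q$ matrices are specified, the others are the identity.

\subsection{The choice of $q$}

\begin{lemma}\label{choice}
Assume that $b:=b(\lambda)$ exceeds a suitable absolute constant. Then, for some $q\in\{9,10\}$, one has $b/500\leq h\leq b$. If in addition $b\leq n/1000$, then $w\geq n/11$.
\end{lemma}

\begin{proof}
Let $\mu$ be $\lambda$ without its first column, and let $\mu[s]$ be its $s$-core. For $0\leq a<s$, let $z_a$ be the number of non-negative beads of $\mu$ congruent to $a$ modulo $s$, minus the number of negative gaps in that class. Then $\sum_az_a=0$ and $|\mu[s]|=\sum_a(\frac s2z_a^2+az_a)$; see \cite{GKS}. With $y^{(s)}_a:=z_a+\frac1s\bigl(a-\frac{s-1}2\bigr)$, this reads
$$|\mu[s]|+\frac{s^2-1}{24}=\frac s2\,\|y^{(s)}\|^2.$$

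By the Chinese remainder theorem, $y^{(90)}$ is a $9\times10$ array with sum zero. Its row sums and column sums are $y^{(9)}$ and $y^{(10)}$. Its projections on the arrays that are constant along rows, and along columns, are orthogonal. Hence $\|y^{(9)}\|^2/10+\|y^{(10)}\|^2/9\leq\|y^{(90)}\|^2$, that is,
$$|\mu[9]|+|\mu[10]|\leq|\mu[90]|+330\leq b+330.$$
(The constant is the Olsson--Stanton bound \cite{OS} for simultaneous cores.) For each $q$ we have $q\sum_{j\geq2}e_j=b-|\mu[q]|$. So, for some $q\in\{9,10\}$,
$$e:=\sum_{j\geq2}e_j\geq\frac{b-330}{19}\geq\frac b{20}.$$
Clearly $h\leq e\leq b$.

The number $N$ of distinct parts of $\lambda$ satisfies $N(N-1)/2\leq b$. Rows of equal length have consecutive hook lengths in the first column. Therefore
\begin{equation}\label{firstcolumn}
e_1\geq\frac{\ell(\lambda)-9(\sqrt{2b}+1)}{10}.
\end{equation}
If $e_1$ is the largest of the $e_j$, or if $\max_je_j\leq e/2$, then $h\geq e/2$. Otherwise $h\geq e_1$ and $\ell(\lambda)\geq\max_je_j>b/40$, and \eqref{firstcolumn} gives $h\geq b/500$. The last statement follows from $w\geq e_1$ and \eqref{firstcolumn}.
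\end{proof}

\section{A linear lower bound}\label{linearsection}

\begin{prop}\label{linear}
There is an absolute constant $C_1$ such that $h\leq C_1\,c(\lambda)$ whenever $q\geq3$.
\end{prop}

\subsection{A lemma on two matchings}

We view a matching as a graph on the wires.

\begin{lemma}\label{twomatchings}
Let $\calM,\calM'$ be matchings with $K$ elements each, where $4K\leq h$. Assume that the simple graph $\calM\cup\calM'$ has no cycle. Then $\pi(P_\calM P_{\calM'})\neq0$.
\end{lemma}

\begin{proof}
Both $\pi(P_\calM)$ and $\pi(P_{\calM'})$ are positive semidefinite, so their product is nonzero if and only if its trace is. Factors from distinct components of the graph commute. Hence the trace is unchanged if we exchange $\calM$ and $\calM'$ on one component.

We may thus assume that the consecutive edges $s_1,s_2,\dots$ of each path satisfy $s_1\in\calM'$. After these exchanges, $|\calM'|\leq2K\leq h$. By \eqref{constituents} and Lemma \ref{pairs}(a), some vector $e\neq0$ is fixed by $\calM'$.

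Apply the factors of $P_\calM$ to $e$. An edge common to both matchings multiplies it by $2$. On any other path, apply the $1+s_{2j}$ in decreasing order of $j$. When we reach $1+s_{2j}$, the current vector is still fixed by $s_{2j-1}$, and so its image is nonzero by Lemma \ref{pairs}(b).
\end{proof}

\subsection{From a network to a matrix}

Put $c:=c(\lambda)$. As $h\leq n$, we may assume that $c<n$. Let $(c_1,\dots,c_m)$ be given by Proposition \ref{criterion}. Apply Lemma \ref{adder} with $B=2$ and $d_i=c_i$. The resulting network has size $O(c)$. We view $p_i\in\C^{c_i+1}$ as a polynomial of degree at most $c_i$, and we take $\xi\in\C^{c+1}$.

We turn the network into an acyclic directed graph, made of \emph{sources}, \emph{sinks} and \emph{nodes}. Order the vertices of the network.
\begin{itemize}
\item Replace each vertex $v$ with a directed path from a source to a sink through $\deg v$ nodes. Each of these nodes carries a copy of $X_v$. The arcs between consecutive nodes are weighted by the Kronecker symbol.
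\item For each edge $vv'$ with $v<v'$, draw an arc of weight $W_{vv'}$ from a node on the path of $v$ to a node on the path of $v'$. Use each node once, in such a way that on every path the receiving nodes precede the emitting ones.
\item Give each receiving node an arc to a new sink, and each emitting node an arc from a new source.
\end{itemize}
Sources and sinks carry one-element sets. The arcs at them have weight $1$, with two exceptions. For $1\leq i\leq m$, the first arc on the path of $i$ has weight $x\mapsto[t^x]\,p_i$. The last arc on the path of $o$ has weight $x\mapsto\xi_x$.

Every node has two incoming and two outgoing arcs, so there are as many sources as sinks. Moreover:
\begin{quote}
$(\star)$ Every node has an outgoing arc that ends either at a sink, or at a node whose other incoming arc starts at a source.
\end{quote}
A state $x$ now assigns an element to each node. Let $\omega(x)$ be the product of the weights of all the arcs. By Lemma \ref{adder},
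\begin{equation}\label{statesum}
\sum_x\omega(x)=\sum_e\xi_e\,[t^e]\,(p_1\cdots p_m).
\end{equation}

Let $K$ be the number of couples $g=(v,x)$, where $v$ is a node and $x\in X_v$. Let $K_0$ be the number of sources. Both numbers are $O(c)$. We assume that $h\geq4K+K_0$, and we shall construct a test family of type $(c_1,\dots,c_m)$. This contradiction will prove Proposition \ref{linear}.

Allot two wires $g^+,g^-$ to each couple $g$. Allot $K_0$ further wires, each of which serves as the column of one source and as the row of one sink. Let $\calM$ consist of the transpositions $(g^+\,g^-)$, and put $P:=P_\calM$.

We define a matrix $A$, equal to the identity on the unused wires, in which the rows $g^+$ and $g^-$ are equal. Attach an indeterminate $y_g$ to this pair of rows, and an indeterminate to each sink. A column is then a linear form in these indeterminates. For an arc $\alpha$ from $v$ to $v'$ with weight $\omega_\alpha$, and for $x\in X_v$, put
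$$u_{\alpha,x}:=\sum_{x'\in X_{v'}}\omega_\alpha(x,x')\,y_{v',x'}.$$
The column of a source is the form $u_{\alpha,x}$ of its arc. For $g=(v,x)$, where $\alpha$ and $\alpha'$ are the arcs leaving $v$, the columns $g^\pm$ are
$$y_g\pm z_g,\qquad\text{with } z_g:=u_{\alpha,x}+u_{\alpha',x}.$$

\begin{claim}\label{expansion}
There are permutations $\sigma_x$, independent of the weights, such that
$$\Omega(A)P=(-2)^N\sum_x\omega(x)\,E_x,$$
where $E_x:=P\sigma_xP$ and $N$ is the number of nodes.
\end{claim}

\begin{proof}
The equality of rows gives $\Omega(A)P=2^{-K}P\,\Omega(A)P$. The element $P\sigma P$ depends only on the double coset of $\sigma$ under the group generated by $\calM$.

Such a double coset is described by a \emph{table}. This is a choice of one indeterminate for each source and of one quadratic monomial for each couple, in which each $y_g$ is used twice and each sink once. The coefficients of $\Omega(A)$ over the double coset add up to $2^K$ times the product of the coefficients of these monomials. Here the coefficients are taken in the column of the source, and in $(y_g+z_g)(y_g-z_g)=y_g^2-z_g^2$, respectively.

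Consider a table whose monomials can occur in these polynomials. Call $g$ \emph{active} if its monomial is not $y_g^2$. Each indeterminate chosen by a source or by an active couple is carried by an arc. Let $n_\alpha$ be the number of those carried by $\alpha$. It equals $1$ for the arcs at sources and at sinks.

An active couple must receive $y_g$ twice, and an inactive one cannot receive it at all. So at each node the incoming $n_\alpha$ and the outgoing $n_\alpha$ both add up to twice the number of active couples. We show that every $n_\alpha$ equals $1$, by induction along the acyclic graph. If this holds for the arcs entering $v$, then the two outgoing numbers add up to $2$. By $(\star)$ one of them is odd, so both equal $1$.

Thus each node $v$ has exactly one active couple $(v,x_v)$. The table is determined by the state $x=(x_v)$, and the product of its coefficients is $(-2)^N\omega(x)$.
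\end{proof}

\begin{claim}\label{nonzero}
For every state $x$, one has $\pi(E_x)\neq0$.
\end{claim}

\begin{proof}
We have $E_x=P_\calM P_{\calM'}\sigma_x$ with $\calM':=\sigma_x\calM\sigma_x^{-1}$. The inactive couples give edges common to $\calM$ and $\calM'$. The other rows in use correspond bijectively to the arcs. Among them, $\calM$ joins the two arcs entering a node, and $\calM'$ joins the two arcs leaving a node.

Arcs at sources and at sinks have degree at most $1$ in $\calM\cup\calM'$. By $(\star)$, each of these edges of $\calM'$ has an endpoint that is such an arc or is joined to one by $\calM$. So none of them lies on a cycle, and Lemma \ref{twomatchings} applies.
\end{proof}

\subsection{Completing the proof of Proposition \ref{linear}}

Identify the set of each node with a cyclic group, so that the states form an abelian group $\Gamma$. This group permutes the wires $g^\pm$, and $\gamma E_x\gamma^{-1}=E_{x+\gamma}$ for $\gamma\in\Gamma$.

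By Claim \ref{nonzero} and Fourier inversion, there is a character $\eta=\prod_v\eta_v$ of $\Gamma$ such that $E:=\sum_x\eta(x)E_x$ satisfies $\pi(E)\neq0$. Since $\gamma^{-1}E\gamma=\eta(\gamma)E$, we have
$$\psi(E_xE^*)=\overline{\eta(x)}\,\psi(E_0E^*).$$
Multiplying by $\eta(x)$ and summing gives $|\Gamma|\,\psi(E_0E^*)=\psi(EE^*)>0$.

For each node $v$, choose one outgoing arc and multiply its weight by $\eta_v(x_v)$. Let $A(p,\xi)$ be the resulting matrix. Let $A'$ be built in the same way, starting from weights that are all equal to $1$. By Claim \ref{expansion},
$$\Omega\bigl(A(p,\xi)\bigr)P=(-2)^N\sum_x\omega(x)\eta(x)E_x\qquad\text{and}\qquad\Omega(A')P=(-2)^NE.$$

Now take $(A_1,A_2,A_3):=(A'^*,J_\calM,A(p,\xi))$ in \eqref{product}. As $PP^*=2^KP$, the immanant of the resulting matrix $M(p,\xi)$ is a nonzero constant times
$$\sum_x\omega(x)\,\eta(x)\,\psi(E_xE^*)=\psi(E_0E^*)\sum_x\omega(x).$$
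By \eqref{statesum}, condition (ii) of a test family holds.

The polynomial $p_i$ enters only the column of the first source on the path of $i$, which lists its coefficients. The other columns of $A(p,0)$ are nonzero, and so are the rows of $A'$. Thus (i) holds too, and Proposition \ref{linear} is proved. \qed

\section{The case of a long first column}\label{columnsection}

\begin{prop}\label{quadratic}
There is an absolute constant $C_2\geq1$ with the following property. If $q\geq9$ and if $k$ is a positive even integer such that $h\geq C_2k$ and $w\geq24h+C_2k^2$, then $c(\lambda)\geq k^2/4$.
\end{prop}

\subsection{Bordered determinants}

Put $m:=k^2$, and split $I:=\{1,\dots,m\}$ into sets $I_1,\dots,I_k$ of cardinality $k$. Let $\calP$ be the space of polynomials in $t$ of degree at most $k$.

Consider a matrix $L\in\Mat_m(\C)$, a list $f\in\calP^m$, and an $m\times k$ matrix $G$ over $\calP$ with columns $G_1,\dots,G_k$. Let $F_a$ be the row vector whose $i$-th entry is $f_i$ for $i\in I_a$, and $0$ otherwise. Let $F$ be the matrix with rows $F_1,\dots,F_k$. Put
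$$D(t_1,\dots,t_k):=\det\begin{bmatrix}L&G_1(t_1)&\cdots&G_k(t_k)\\ F_1(t_1)&0&\cdots&0\\ \vdots&\vdots&&\vdots\\ F_k(t_k)&0&\cdots&0\end{bmatrix}.$$
This polynomial has degree at most $2k$ in each variable. For each $i$, it is linear in the pair formed by $f_i$ and the $i$-th column $L_i$ of $L$.

\begin{lemma}\label{bordered}
The triples $(L,f,G)$ for which $D(t,\dots,t)$ is the zero polynomial form a set of codimension at least $k^2/4$.
\end{lemma}

\begin{proof}
Put $r:=k/2$. We discard successively three sets of codimension at least $r^2$.

\vskip 2mm
\noindent\textbf{Step 1: The choice of $f$.}
Discard the lists $f$ for which, for some $a$, the $f_i$ with $i\in I_a$ span a space of dimension less than $r$. They have codimension at least $r^2$. Fix any other $f$. There are points $\tau_1,\dots,\tau_r$ such that each of the $k$ matrices $(f_i(\tau_s))_{s\leq r,\,i\in I_a}$ has rank $r$.

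\vskip 2mm
\noindent\textbf{Step 2: The choice of $L$.}
Discard the matrices $L$ for which $\left[\begin{smallmatrix}L\\ F\end{smallmatrix}\right]$ has rank less than $m$ over $\C(t)$. We bound their codimension according to the dimension $\rho\geq1$ of $\ker L$. The matrices with $\rho\geq r$ have codimension $r^2$.

Let $\rho<r$, and let the columns of $Q\in\Mat_{m,\rho}(\C)$ form a basis of $\ker L$. If $L$ is discarded, then each $F(\tau_s)Q$ has rank less than $\rho$. By Step 1, the linear map $Q\mapsto(F(\tau_s)Q)_{s\leq r}$ is onto $\Mat_{k,\rho}(\C)^r$. So these matrices $Q$ have codimension $r(k-\rho+1)\geq r^2$. The same bound follows for the kernels in the Grassmannian, and hence for $L$.

\vskip 2mm
\noindent\textbf{Step 3: The choice of $G$.}
Fix an $L$ that has not been discarded. The rows of $F$ are independent over $\C(t)$, so they can be completed to a basis by $m-k$ rows of $L$. Let $R$ index the other $k$ rows of $L$. If $G$ vanishes outside the rows in $R$, then $D(t,\dots,t)$ is a fixed nonzero polynomial times the determinant of the $k\times k$ matrix formed by those rows of $G$.

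View $\C[s]$ as a free $\C[t]$-module with basis $1,s,\dots,s^{k-1}$, where $t=s^k$. Multiplication by a nonzero polynomial in $s$ of degree at most $k^2$ has a nonsingular matrix with entries in $\calP$. So the cone of those $G$ for which $D(t,\dots,t)=0$ meets a linear subspace of dimension $k^2+1$ only at the origin. Its codimension therefore exceeds $k^2$.
\end{proof}

\begin{cor}\label{generic}
Let $c_1,\dots,c_m$ be non-negative integers with sum less than $k^2/4$. There are a matrix $G$ and injective linear maps $\varphi_i:\C^{c_i+1}\to\C^m\times\calP$ such that $D(t,\dots,t)\neq0$ whenever $(L_i,f_i)=\varphi_i(p_i)$ and $p_i\neq0$ for all $i$.
\end{cor}

\begin{proof}
Fix nonzero vectors $p_1,\dots,p_m$. The linear map $(\varphi,G)\mapsto(L,f,G)$ is onto. So the pairs $(\varphi,G)$ that fail at $p$ have codimension at least $k^2/4$. Failure depends only on the image of $p$ in $\prod_i\mathbb P^{c_i}$, whose dimension is less than $k^2/4$. Hence a general pair fails nowhere. Its maps are injective, since $\varphi_i(p_i)=0$ would force $D=0$.
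\end{proof}

\subsection{A trace formula}

We now use as many pairs of equal columns as $\psi$ tolerates. This forces the other indices to alternate.

\begin{lemma}\label{trace}
Let $\calM$ be a matching with $h\geq1$ elements. There is a nonzero character $\Psi$ of $\Sym_h$ such that, whenever $A_9=J_\calM$,
\begin{multline*}
\psi\bigl(\Omega(A_9)\cdots\Omega(A_1)\bigr)\\
=\sum\Psi\bigl(\Omega(A_9[S_9,S_8])\cdots\Omega(A_1[S_1,S_0])\bigr)\prod_{t=1}^9\det A_t[S_t^c,S_{t-1}^c].
\end{multline*}
The sum is over the sets $S_0,\dots,S_9$ of $h$ wires such that $S_9=S_0$. All sets are ordered increasingly.
\end{lemma}

\begin{proof}
Take the constituents of $\psi$ of length $w-h$, with their multiplicities, and delete their first columns. This defines $\Psi$, which is nonzero by \eqref{constituents}. Let $\theta$ be induced from the outer product of $\Psi$ and the sign character of $\Sym_{w-h}$.

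By Pieri's rule and \eqref{constituents}, $\psi-\theta$ involves only partitions of length greater than $w-h$. By Lemma \ref{pairs}(a), $P_\calM$ acts as zero in these representations. So we may replace $\psi$ with $\theta$. Now
$$\theta(\sigma)=\sum_{|S|=h,\ \sigma(S)=S}\Psi(\sigma|_S)\,\operatorname{sgn}(\sigma|_{S^c}).$$
Apply this to $\sigma=\sigma_9\cdots\sigma_1$, with $S_t:=\sigma_t\cdots\sigma_1(S)$. The formula follows by summing separately over the restrictions of each $\sigma_t$ to $S_{t-1}$ and to $S_{t-1}^c$.
\end{proof}

\subsection{Completing the proof of Proposition \ref{quadratic}}

Assume that $c(\lambda)<k^2/4$. Then $c(\lambda)<n$. Append zeros to the list of Proposition \ref{criterion} so that it has $m=k^2$ terms, and apply Corollary \ref{generic}. From now on $L$ and $f$ depend on $p$ through the maps $\varphi_i$.

Apply Lemma \ref{adder} with $B=2k+1$ and with $k$ inputs, all of bound $2k$. Attach to each input $a$ a new vertex $a^*$ with $X_{a^*}=\{0,\dots,2k\}$. The weight of the new edge at $(x,e)\in X_{a^*}\times X_a$ is the coefficient of $t^e$ in the Lagrange polynomial of the point $x$ of $X_{a^*}$. Interpolation then gives
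\begin{equation}\label{diagonal}
\sum_xW(x)\,D(x_{1^*},\dots,x_{k^*})\,\xi_{x_o}=\sum_e\xi_e\,[t^e]\,D(t,\dots,t).
\end{equation}
This network has $O(k)$ vertices and size $O(k^2)$. If $C_2$ is large enough, we can add isolated vertices, with one-element sets, so that there are exactly $h$ vertices. By K\H{o}nig's theorem, the edges split into five matchings $\mathcal E_3,\dots,\mathcal E_7$.

Let $U_0$ be the disjoint union of $I$, of the sets $X_v$, and of a pair $\{u_v,u'_v\}$ for each vertex $v$. Then $|U_0|\leq3h+O(k^2)$. If $C_2$ is large enough, we can identify $U_0$ and seven disjoint copies $U_1,U_3,U_4,\dots,U_8$ of it with sets of wires. Let $\calM$ consist of the transpositions $(u_v\,u'_v)$, and put $A_9:=J_\calM$.

For $t\in\{1,3,4,\dots,8\}$, let $A_t$ be the identity outside $U_0\cup U_t$. On that set, let
$$A_t=\begin{bmatrix}\Phi_t&\Id\\ \Id-\Theta_t\Phi_t&-\Theta_t\end{bmatrix},\qquad\text{so that}\qquad A_t^{-1}=\begin{bmatrix}\Theta_t&\Id\\ \Id-\Phi_t\Theta_t&-\Phi_t\end{bmatrix}.$$
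Its determinant is the constant $(-1)^{|U_0|}$. The matrices $\Phi_t$ and $\Theta_t$ are indexed by $U_0$, and are as follows; all the entries not listed are zero.
\begin{itemize}
\item Put $Y_v:=I_a$ if $v=a^*$, and $Y_v:=X_v$ otherwise. For $y\in Y_v$, set $\Phi_1(y,u_v)=\Theta_1(u_v,y)=1$.
\item Let $3\leq t\leq7$. Set $\Phi_t(x,x)=1$ for all $v$ and all $x\in X_v$. Orient each edge $vv'\in\mathcal E_t$, and set $\Theta_t(x,x')=W_{vv'}(x,x')$ and $\Theta_t(x',x)=-1$ for $(x,x')\in X_v\times X_{v'}$. If $v$ is not covered by $\mathcal E_t$, set $\Theta_t(x,x)=1$ for $x\in X_v$.
\item For $x\in X_v$, set $\Theta_8(x,u_v)=1$. Set $\Phi_8(u_v,x)=\xi_x$ if $v=o$, and $\Phi_8(u_v,x)=1$ otherwise.
\end{itemize}

It remains to define $A_2$. Put $X_*:=\bigcup_aX_{a^*}$. Let $\widehat F$ have the row $F_a(x)$, and $\widehat G$ the column $G_a(x)$, at the index $x\in X_{a^*}$. Let $A_2$ be the identity outside $I\cup X_*$, and on that set let
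$$A_2=\begin{bmatrix}L+\widehat G\widehat F&\widehat G\\ \widehat F&\Id\end{bmatrix}=\begin{bmatrix}\Id&\widehat G\\0&\Id\end{bmatrix}\begin{bmatrix}L&0\\ \widehat F&\Id\end{bmatrix}.$$
Then $\det A_2=\det L$. If $L$ is invertible, then $A_2^{-1}[I,X_*]=-L^{-1}\widehat G$.

\begin{claim}\label{value}
With a fixed sign, one has
$$\psi\bigl(\Omega(A_9)\cdots\Omega(A_1)\bigr)=\pm\Psi(1)\sum_e\xi_e\,[t^e]\,D(t,\dots,t).$$
\end{claim}

\begin{proof}
Both sides are polynomial in $(L,f)$. We prove the identity for arbitrary $(L,f)$, and so we may assume that $L$ is invertible.

Expand the formula of Lemma \ref{trace}. A term is given by $h$ paths through $S_0,\dots,S_9$, where a step from $x$ to $y$ at time $t$ has weight $A_t(y,x)$. Consider a nonzero term. As $\det A_9[S_9^c,S_8^c]\neq0$, each of $S_8$ and $S_0=S_9$ meets every pair $\{u_v,u'_v\}$. Having $h$ elements, each of them consists of one wire from every pair.

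A path that enters some $U_t$ with $t\neq0$ stays there, because the later matrices are the identity on $U_t$. This is incompatible with the form of $S_8$. So all the paths remain in $U_0$.

The definitions now force their shape. For each vertex $v$, one path goes from $u_v$ to some $y_v\in Y_v$, and then to some $x_v\in X_v$. It stays there until time $7$, and returns to $u_v$ at time $8$. We have $y_v=x_v$ unless $v$ is one of the $a^*$. In particular $S_8=S_0$, the ninth determinant is $1$, and $\Psi$ is evaluated at the identity. Writing $i_a:=y_{a^*}$, the product of the weights of the steps is
$$\xi_{x_o}\prod_af_{i_a}(x_{a^*}).$$

For $1\leq t\leq8$, Jacobi's formula for complementary minors gives
$$\det A_t[S_t^c,S_{t-1}^c]=(-1)^{\sum S_t+\sum S_{t-1}}\,\det A_t\,\det A_t^{-1}[S_{t-1},S_t].$$
The displayed signs cancel in the product. The product is also unchanged if every $S_t$ is reordered according to the vertices that label the paths. With that ordering, the minor of $A_t^{-1}$ is:
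\begin{itemize}
\item equal to $1$ for $t=1$ and $t=8$;
\item equal to $\prod_{vv'\in\mathcal E_t}W_{vv'}(x_v,x_{v'})$ for $3\leq t\leq7$;
\item for $t=2$, equal to the $k\times k$ determinant whose $(a,a')$ entry is the $i_a$-th coordinate of $-L^{-1}G_{a'}(x_{a'^*})$.
\end{itemize}
Summing over the $i_a\in I_a$, and including the factor $\det A_2$, we obtain
$$\det L\cdot\det\bigl(-F_a(x_{a^*})L^{-1}G_{a'}(x_{a'^*})\bigr)_{a,a'}=D(x_{1^*},\dots,x_{k^*}).$$
The remaining sum over $x$ is the left-hand side of \eqref{diagonal}.
\end{proof}

Let $M(p,\xi)$ be the block matrix built from $A_1,\dots,A_9$. Condition (ii) of a test family follows from \eqref{product}, Claim \ref{value} and Corollary \ref{generic}.

For $i\in I$, the $i$-th column of $A_2$ is an injective linear function of $(L_i,f_i)$, and hence of $p_i$. All the other columns are nonzero and independent of $p$. So (i) holds as well. This contradicts Proposition \ref{criterion}, and Proposition \ref{quadratic} is proved. \qed

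\section{Proof of Theorem \ref{main}}\label{finalsection}

The upper bound is Lemma \ref{upper}. Put $b:=b(\lambda)$. Since $c(\lambda)\geq1$, we may assume, by decreasing $\varepsilon$, that $b$ exceeds any given absolute constant. Choose $q$ as in Lemma \ref{choice}, so that $b/500\leq h\leq b$.

If $b>n/1000$, then Proposition \ref{linear} gives
$$c(\lambda)\geq\frac h{C_1}\geq\frac n{500000\,C_1}.$$

If $b\leq n/1000$, then $w\geq n/11$, and so $w-24h\geq n/20$. Let $k$ be the largest even integer that does not exceed
$$\min\Bigl(\frac b{500\,C_2},\ \sqrt{\frac n{20\,C_2}}\Bigr).$$
As $b$ is large, $k$ is at least half of this minimum. Proposition \ref{quadratic} applies and gives $c(\lambda)\geq k^2/4$.

In both cases $c(\lambda)\geq\varepsilon\min\bigl((b+2)^2,n\bigr)$ for an absolute constant $\varepsilon>0$. \qed

\end{document}
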